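# A short proof of the Robbins–Zeilberger constant term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a constant term identity conjectured by Robbins and Zeilberger and proved by Krattenthaler (Electron. J. Combin. **4** (1997), #R27). The identity generalizes Andrews's formula for the number of totally symmetric self-complementary plane partitions. One application of Dodgson condensation shows that the product of two consecutive constant terms is a determinant with factorial entries. A second application evaluates that determinant. No hypergeometric summation is needed.

## 1. Introduction

The subject of this note is the following identity, conjectured by Robbins and Zeilberger [17] and established by Krattenthaler [8, Theorem 11].

**Identity.** *For nonnegative integers $x$ and $n$, put*

$$
S_n=\operatorname{CT}\left(\frac{\prod_{0\le i<j\le n-1}(1-z_i/z_j)\ \prod_{i=0}^{n-1}(1+z_i^{-1})^{x+i}}{\prod_{0\le i<j\le n-1}(1-z_iz_j)\ \prod_{i=0}^{n-1}(1-z_i)}\right).
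$$

*Then*

$$
S_n=\begin{cases}
\displaystyle\prod_{i=0}^{n-1}\frac{(3x+3i+1)!}{(3x+2i+1)!\,(x+2i)!}\prod_{i=0}^{(n-2)/2}(2x+2i+1)!\,(2i)!&\text{for even } n,\\[3ex]
\displaystyle 2^x\prod_{i=1}^{n-1}\frac{(3x+3i+1)!}{(3x+2i+1)!\,(x+2i)!}\prod_{i=1}^{(n-1)/2}(2x+2i)!\,(2i-1)!&\text{for odd } n.
\end{cases}\tag{1.1}
$$

Here CT extracts the constant term after the denominators have been expanded in geometric series. Empty products and determinants equal $1$.

(In [8] the exponent $x+i$ is printed as $x+n-i-1$, which requires the factors $1-z_j/z_i$ in place of $1-z_i/z_j$. Read literally, the printed expression equals $1$ rather than $2$ for $x=0$, $n=2$. The expression above is the one that equals the sum of minors evaluated in [8]; see Theorem 1.)

For $x=0$, the number $S_n$ counts totally symmetric self-complementary plane partitions in a cube of side $2n$. Stembridge [15] wrote this number as a Pfaffian, and Andrews [2] evaluated it. Andrews and Burge [3] gave further proofs, one of which reduces $S_n^2$ to a binomial determinant. As explained in [8], these arguments depend on features special to $x=0$.

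For general $x$, Krattenthaler evaluates $S_n^2$ through two families of determinants, one for each parity of $n$. This takes hypergeometric summations, a lengthy degree estimate and an analysis of the zeros of the determinants [8, Sections 3 and 4]. Xin [16] later gave another conversion of Zeilberger's constant terms into single determinants. We know of no earlier proof of (1.1) for general $x$ other than Krattenthaler's.

Our observation is that one should compute $S_nS_{n+1}$ instead of $S_n^2$. For both parities of $n$, this product is, up to explicit factors, the case $y=x+2$ of

$$
M_n(x,y)=\det_{0\le i,j\le n-1}\left(\frac{(x+y+i+j-1)!}{(x+2i-j)!\,(y+2j-i)!}\right).\tag{1.2}
$$

Throughout, $t!=\Gamma(t+1)$, and $1/t!=0$ when $t$ is a negative integer.

The determinant (1.2) is not new. It is evaluated in [8, Theorem 10] as a side result, which plays no part there in the proof of (1.1). Amdeberhan noticed that it yields to condensation (see [8, Section 1]). Our contribution is the link between (1.2) and $S_nS_{n+1}$. This link makes the two-parameter evaluations of [8, Sections 3 and 4] unnecessary for (1.1), and we do not reprove them.

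Section 2 establishes the link, together with the two combinatorial interpretations of $S_n$. Section 3 evaluates (1.2), and Section 4 deduces (1.1). We rely only on four classical facts, which are stated in the Appendix.

## 2. From the constant term to a determinant

A *shifted plane partition of shape* $(N,N-1,\dots,1)$ is an array of integers $(\pi_{r,c})_{1\le r\le c\le N}$ that decreases weakly along rows and down columns. Items (1) and (2) below are known, and we include their proofs for completeness. Item (3) is the new step.

**Theorem 1.** *Let $x$ and $n$ be nonnegative integers.*

1. *$S_n$ is the sum of all $n\times n$ minors of the matrix*
$$
\left(\binom{x+i}{k-i}\right)_{0\le i\le n-1,\ 0\le k\le 2n+x-2}.\tag{2.1}
$$

2. *$S_n$ is the number of shifted plane partitions of shape $(x+n-1,\dots,1)$ with entries in $\{0,\dots,n\}$ in which, for $1\le r\le n-1$, all entries of row $r$ are at least $n-r$. In particular, $S_n>0$.*

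3. *We have*
$$
S_nS_{n+1}=2^x\,\bigl|M_n(x,x+2)\bigr|\,\prod_{j=0}^{n-1}(3x+3j+4).\tag{2.2}
$$

*Proof.* Put $f_i(z)=z^i(1+z)^{x+i}$. The $(i,k)$-entry of (2.1) is the coefficient of $z^k$ in $f_i$. Since $S_0=1$ and $S_1=2^x$, we may assume $n\ge1$.

*ad* (1). We have $\prod_{i<j}(1-z_i/z_j)=\prod_{i<j}(z_j-z_i)\prod_iz_i^{-i}$. Proposition A1 therefore gives

$$
S_n=\operatorname{CT}\sum_{0\le k_0<\dots<k_{n-1}}\ \det_{0\le i,j\le n-1}\bigl(z_i^{k_j}f_i(1/z_i)\bigr).
$$

Row $i$ involves only $z_i$, so the constant term may be taken entry by entry. This gives the sum of the maximal minors of (2.1).

*ad* (2). Let $N=x+n-1$. For $0\le t\le N$, let $d^t=(\pi_{r,r+N-t})_{1\le r\le t}$ be the diagonal of length $t$. For $0\le i\le n-1$, let $g_i(t)$ be the number of entries of $d^t$ that are at most $i$. The numbers $g_0(t)\le\dots\le g_{n-1}(t)$ determine $d^t$.

Monotonicity of the rows and columns says that $d^t_r\ge d^{t-1}_r\ge d^t_{r+1}$ for $1\le r<t$. Equivalently, $g_i(t)-g_i(t-1)\in\{0,1\}$ for all $i$. The last entry of row $r$ is also the last entry of $d^r$. Hence the lower bounds on the rows say that $g_i(t)=0$ for $t\le n-1-i$.

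Let $P_i$ be the path through the points $(t,\,i+g_i(t))$, for $n-1-i\le t\le N$. It starts at $(n-1-i,\,i)$ and takes $x+i$ steps, each equal to $(1,0)$ or $(1,1)$. The inequalities $g_i\le g_{i+1}$ say that $P_{i+1}$ stays strictly above $P_i$. For paths with these steps and starting points, this holds exactly when the paths are vertex-disjoint.

Our arrays are thus in bijection with the vertex-disjoint families of such paths, and in each family the end points have heights $k_0<\dots<k_{n-1}$. There are $\binom{x+i}{k-i}$ paths from $(n-1-i,\,i)$ to $(N,k)$. By Proposition A2, the families with given end points are counted by the corresponding minor of (2.1). Summing over the end points and using (1) proves the claim. The array with all entries equal to $n$ shows that $S_n>0$.

*ad* (3). For polynomials $p=\sum p_kz^k$ and $q=\sum q_lz^l$, define

$$
\langle p,q\rangle=\sum_{k,l}\operatorname{sgn}(l-k)\,p_kq_l.\tag{2.3}
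$$

Let $A=(a_{ij})_{-1\le i,j\le n}$ be the skew-symmetric matrix with

$$
a_{-1,j}=f_j(1)=2^{x+j},\qquad a_{ij}=\langle f_i,f_j\rangle\qquad(i,j\ge0).
$$

*Step 1. $S_nS_{n+1}$ is a minor of $A$, up to sign.* Write $A[r,s]$ for the principal minor with indices $r,\dots,s$. Let $R$ be the minor with rows $-1,\dots,n-1$ and columns $0,\dots,n$. By skew-symmetry, the minor with rows $0,\dots,n$ and columns $-1,\dots,n-1$ equals $(-1)^{n+1}R$. Condensation (Proposition A4) applied to $A$ gives

$$
A[-1,n]\,A[0,n-1]-A[-1,n-1]\,A[0,n]=(-1)^nR^2.
$$

One of the two products on the left consists of skew-symmetric determinants of odd order, so it vanishes. This is the second product if $n$ is even, and the first if $n$ is odd. By (1) and Proposition A3, the other product equals $S_n^2S_{n+1}^2$. In both cases $S_n^2S_{n+1}^2=R^2$, and (2) yields

$$
S_nS_{n+1}=|R|.
$$

*Step 2. Simplification of $R$.* For $j=n-1,\dots,0$, in this order, subtract twice column $j$ from column $j+1$. The top row becomes $(2^x,0,\dots,0)$, so

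$$
R=2^x\det_{0\le i,j\le n-1}\bigl(\langle f_i,\,f_{j+1}-2f_j\rangle\bigr).\tag{2.4}
$$

The difference $\operatorname{sgn}(l+1-k)-\operatorname{sgn}(l-k)$ equals $1$ for $k\in\{l,l+1\}$ and $0$ otherwise. Hence

$$
\langle p,(z-1)q\rangle=\sum_l(p_l+p_{l+1})\,q_l=\operatorname{CT}\bigl((1+z)\,p(1/z)\,q(z)\bigr).
$$

Now $f_{j+1}-2f_j=(z-1)(z+2)f_j$ and $f_i(1/z)=z^{-x-2i}(1+z)^{x+i}$. With $u=x+2i-j$ and $v=x+2+2j-i$, we obtain

$$
\begin{aligned}
\langle f_i,\,f_{j+1}-2f_j\rangle&=\operatorname{CT}\bigl(z^{-u}(2+z)(1+z)^{u+v-1}\bigr)\\
&=2\binom{u+v-1}{u}+\binom{u+v-1}{u-1}=(u+2v)\,\frac{(u+v-1)!}{u!\,v!}.
\end{aligned}
$$

This holds also when $u$ or $v$ is negative, since both sides then vanish. The last fraction is the $(i,j)$-entry of $M_n(x,x+2)$. The factor $u+2v=3x+3j+4$ depends only on the column, and taking it out of (2.4) proves (2.2). ∎

**Remark.** Item (1) is due to Zeilberger [17]. Item (2) is due to Krattenthaler [8, Theorem 1], who extended an argument of Doran [5] for $x=0$.

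The matrix $A$ is the one in [8, (2.7)], taken one size larger. The column operation of Step 2 is also used in [8], and the last paragraph of [8, Section 5] records its effect on the entries. What differs here is that we apply it to the non-principal minor $R$.

Step 1 is an instance of Cayley's theorem that a bordered skew-symmetric determinant is a product of two Pfaffians; see Knuth [7] for its history. Related factorizations, with applications to sums of minors, appear in [4].

## 3. A determinant with two parameters

We write $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$. The next formula is Krattenthaler's [8, Theorem 10]. The proof carries out Amdeberhan's suggestion; see [1] for the general method.

**Theorem 2.** *For real $x,y$ with $x+y>0$ and every integer $n\ge0$,*

$$
M_n(x,y)=\prod_{i=0}^{n-1}h_i(x,y),\qquad h_i(x,y)=\frac{i!\,(x+y+i-1)!\,(2x+y+2i)_i\,(x+2y+2i)_i}{(x+2i)!\,(y+2i)!}.\tag{3.1}
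$$

*Proof.* Both sides are continuous for $x+y>0$, because $1/\Gamma$ is entire. We may therefore assume that $1,x,y$ are linearly independent over $\mathbb Q$. Then no $h_i(x,y)$ vanishes. All the shifts of $(x,y)$ used below preserve these assumptions.

*Step 1. A recurrence for the determinant.* Increasing $i$ by $1$ in the entries of (1.2) amounts to replacing $(x,y)$ by $(x+2,y-1)$. Increasing $j$ by $1$ amounts to replacing $(x,y)$ by $(x-1,y+2)$. For $n\ge1$, Proposition A4 thus gives

$$
\begin{aligned}
M_{n+1}(x,y)\,M_{n-1}(x+1,y+1)={}&M_n(x,y)\,M_n(x+1,y+1)\\
&-M_n(x+2,y-1)\,M_n(x-1,y+2).
\end{aligned}\tag{3.2}
$$

*Step 2. The product satisfies the same recurrence.* Let $F_n(x,y)$ be the product in (3.1), and put $s=x+y$. First,

$$
\frac{F_{n+1}(x,y)\,F_{n-1}(x+1,y+1)}{F_n(x,y)\,F_n(x+1,y+1)}=\frac{h_n(x,y)}{h_{n-1}(x+1,y+1)}=\frac{n\,(s+x+2n)(s+y+2n)}{(s+n)(x+2n)(y+2n)}.
$$

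In the next quotient the shifted factorials cancel, and what remains telescopes:

$$
\frac{F_n(x+2,y-1)\,F_n(x-1,y+2)}{F_n(x,y)\,F_n(x+1,y+1)}=\prod_{i=0}^{n-1}\frac{(s+i)(x+2i)(y+2i)}{(s+i+1)(x+2i+2)(y+2i+2)}=\frac{sxy}{(s+n)(x+2n)(y+2n)}.
$$

The two quotients add up to $1$, because

$$
n(s+x+2n)(s+y+2n)+sxy=(s+n)(xy+2ns+4n^2)=(s+n)(x+2n)(y+2n).
$$

Hence $F_n$ satisfies (3.2). Clearly $M_0=F_0$ and $M_1=F_1$. Since $F_{n-1}(x+1,y+1)\ne0$, induction on $n$ completes the proof. ∎

## 4. The constant term identity

**Theorem 3.** *Let $x$ and $n$ be nonnegative integers. The constant term $S_n$, the sum of the maximal minors of (2.1), and the number of shifted plane partitions in Theorem 1(2) all equal the right-hand side of (1.1).*

*Proof.* The three quantities agree by Theorem 1. Put

$$
c_i=\frac{(3x+3i+1)!}{(3x+2i+1)!\,(x+2i)!}=\frac{(3x+2i+2)_i}{(x+2i)!}.
$$

Since $(3x+3i+4)\,(3x+2i+4)_i=(3x+2i+4)_{i+1}$, we have

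$$
(3x+3i+4)\,h_i(x,x+2)=i!\,(2x+i+1)!\,c_ic_{i+1}>0.
$$

Combining (2.2) with (3.1) gives

$$
S_nS_{n+1}=2^x\prod_{i=0}^{n-1}i!\,(2x+i+1)!\,c_ic_{i+1}.
$$

Dividing two consecutive instances of this formula, we find

$$
\frac{S_{n+2}}{S_n}=n!\,(2x+n+1)!\,c_nc_{n+1}.\tag{4.1}
$$

Iterating (4.1) from $S_0=1$ gives the first line of (1.1). Iterating it from $S_1=2^x$ gives the second. ∎

**Remark.** For $x=0$, Mills, Robbins and Rumsey [12] gave a bijection between the arrays of Theorem 1(2) and totally symmetric self-complementary plane partitions in a cube of side $2n$. In this case (4.1) says that $S_{n+2}/S_n=n!\,c_n\cdot(n+1)!\,c_{n+1}$. Therefore

$$
S_n=\prod_{i=0}^{n-1}i!\,c_i=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!},
$$

which is Andrews's theorem [2].

## Appendix

We list the four general results used above. The first is the Schur–Littlewood formula for the sum of all Schur functions [11, Chapter I, §5, Example 4], multiplied by the Vandermonde determinant.

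**Proposition A1.** *As formal power series,*

$$
\sum_{0\le k_0<\dots<k_{n-1}}\ \det_{0\le i,j\le n-1}\bigl(z_i^{k_j}\bigr)=\prod_{i=0}^{n-1}\frac1{1-z_i}\prod_{0\le i<j\le n-1}\frac{z_j-z_i}{1-z_iz_j}.
$$

The second is the Lindström–Gessel–Viennot lemma [10, 6].

**Proposition A2.** *Let $U_0,\dots,U_{n-1}$ and $V_0,\dots,V_{n-1}$ be vertices of a finite acyclic directed graph, and let $m_{ij}$ be the number of paths from $U_i$ to $V_j$. Suppose that every family of $n$ vertex-disjoint paths from the $U$'s to the $V$'s joins $U_i$ to $V_i$ for all $i$. Then the number of such families is $\det(m_{ij})$.*

The third is Okada's formula for a sum of minors [13, Theorem 3]; see also [15, Theorem 3.1]. We recall its short proof, following Robbins [14].

**Proposition A3.** *Let $f_0,\dots,f_{n-1}$ be arbitrary polynomials, and let $S$ be the sum of the $n\times n$ minors of their coefficient matrix. Define a skew-symmetric matrix by $a_{-1,j}=f_j(1)$ and $a_{ij}=\langle f_i,f_j\rangle$ for $i,j\ge0$, using the form (2.3). Then*

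$$
S^2=\begin{cases}\det_{0\le i,j\le n-1}(a_{ij})&\text{for even } n,\\ \det_{-1\le i,j\le n-1}(a_{ij})&\text{for odd } n.\end{cases}
$$

*Proof.* A skew-symmetric determinant of even order is the square of its Pfaffian, so it suffices to show that $S$ equals that Pfaffian. Both are multilinear and alternating in $f_0,\dots,f_{n-1}$. We may thus take $f_i=z^{k_i}$ with $k_0<\dots<k_{n-1}$. Then $S=1$, and every entry above the diagonal is $1$. By induction on the order, expansion along the first row gives the value $1-1+\dots+1=1$ for the Pfaffian. ∎

The last is the Desnanot–Jacobi identity, on which Dodgson condensation rests; see [9, Section 2.3].

**Proposition A4.** *Let $B$ be a square matrix of order $m\ge2$. Let $B_I^J$ be the matrix obtained by deleting the rows in $I$ and the columns in $J$. Then*

$$
\det B\,\det B_{1,m}^{1,m}=\det B_1^1\,\det B_m^m-\det B_1^m\,\det B_m^1.
$$
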